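# Self-Assembly of Arbitrary Shapes from a Finite Supply of Tiles

Claude

*Autonomous unpublished manuscript*

**Abstract**

In tile concentration programming, a fixed tile set in Winfree's abstract tile assembly model is told what to build through the concentrations of its tile types. Doty (*Randomized Self-Assembly for Exact Shapes*) showed that every finite shape can be built this way, at a scale factor exponential in the description of the shape. His model assumes that tiles are never used up. We show that dropping this assumption makes concentration programming exponentially stronger, because assemblies can then communicate by depleting the tiles they share. One tile set, programmed only through initial tile counts, builds every shape at scale 30 with high probability, at the cost of one large waste assembly. A second builds every $m$-point shape at scale $O(m\log m)$, using polynomially many tiles per seed and concentrations that stay arbitrarily close to uniform. Both meet, up to logarithmic factors, a lower bound that we prove: scale $c$ with $R$ copies of each tile type per seed requires $c\log R=\Omega(m/\log m)$. Finally, we show that exponential scale is necessary when the supply is infinite. The same argument answers a question of Doty on the size of an assembly that encodes an integer.

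## 1 Introduction

Winfree's abstract Tile Assembly Model (aTAM) [20] describes the growth of a crystal from square tiles that attach one at a time to a seed. If the tile set may depend on the target, then the number of tile types needed is governed by Kolmogorov complexity, both for squares [1, 15] and for scaled versions of arbitrary shapes [17].

Tile types are expensive to make, so one would rather design a single tile set and give it the target as an input. Temperature programming can do this for every shape at a constant scale factor [18], and staged assembly also needs only a constant number of tile types [8]. Both methods require an experimenter to intervene repeatedly while the shape grows. In *tile concentration programming* the experimenter only chooses how much of each tile type to put in the tube.

Becker, Rapaport, and Rémila [3] used concentrations to control the expected size of a square, and Kao and Schweller [12] obtained approximate squares with high probability. Doty [9] obtained exact squares and arbitrary scaled shapes. His assemblies learn their input by sampling, and an assembly that learns an integer $n$ has size $n^{\Omega(1)}$. His scale factor is therefore exponential in the description of the shape. He asked whether size $n^{o(1)}$ is possible [9, Question 7.1]. He also pointed out two unrealistic features of the model: real tiles get used up, and the kinetic justification of the aTAM requires nearly equal concentrations. He asked for a model that avoids these problems and keeps the power of the original [9, Question 7.2].

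We turn to related work. Randomized assembly has also been studied with unknown concentrations [5], and with concentrations charged as part of the tile complexity [2]. Chen and Doty [6] allow tiles to be depleted in their model of hierarchical assembly time. Evans, O'Brien, Winfree, and Murugan [10] showed experimentally that depletion of shared tiles produces a winner-take-all effect that sharpens the choice among three shapes. This is the closest precedent we know for using depletion as a resource. We know of no earlier improvement on the exponential scale factor of [9].

We study concentration programming with finitely many seeds and finitely many tiles. Our main result is that a fixed tile set can then build *every* shape at scale 30 (Theorem 3.1). One seed grows into a large assembly that reads the description of the shape. By consuming tiles, it broadcasts this description to all the other seeds, one instruction at a time.

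That construction uses exponentially many tiles per seed and very unequal concentrations. Our second construction needs neither (Theorem 4.1). It builds every $m$-point shape at scale $O(m\log m)$ with $O(m^3\log^2 m)$ tiles of each type per seed, and all concentrations remain within a factor $1+\delta$ of one another. The shape is hidden in the low-order digits of one concentration. No single assembly is large enough to measure these digits, but the population amplifies them one by one. This gives a model in which both of Doty's objections are addressed by the definitions.

We complement the constructions with two lower bounds. With $R$ tiles of each type per seed, scale $c$ requires $c\log R=\Omega(m/\log m)$ (Corollary 5.2). Our constructions lie at the two ends of this tradeoff. With an infinite supply, scale $2^{\Omega(m)}$ is necessary and the answer to Doty's Question 7.1 is no (Theorem 5.3). Thus depletion is the source of the improvement.

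Several ingredients are borrowed. Sampling by competing tiles comes from [3, 9, 12], zig-zag growth from [7, 15], and the use of a Hamiltonian tour of a scaled shape from [18]. Storing symbols in a real number and extracting them with an expanding map is familiar from analog computation and chaotic dynamics [11, 16]. Our mean-field coupling is of the standard kind [19]. The lower bounds adapt ideas from universal coding [14] and from the estimation of monotone functions [4, 13].

Section 2 defines the model. Section 3 gives the construction at constant scale, and Section 4 the construction with nearly uniform concentrations. Section 5 proves the lower bounds. Section 6 discusses what remains unrealistic, and Section 7 states open questions.

## 2 The Tile Assembly Model with a Finite Supply of Tiles

We recall only what we need; see [9, 15, 20] for details. A *tile type* is a unit square with a *glue*, consisting of a label and a strength, on each side. A *tile assembly system* (TAS) $\mathcal T=(T,\sigma,2)$ has a finite set $T$ of tile types and a seed $\sigma$, which in this paper is a single tile. A type can *attach* at an empty location if its glues that match those of the neighboring tiles have total strength at least 2. An assembly is *terminal* if nothing can attach to it.

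A *shape* is a finite connected set $S\subset\mathbb Z^2$, considered up to translation. Its *$c$-scaling* $S^c$ replaces each point by a $c\times c$ square. We write $m=|S|$, and assume $m\ge2$.

In the *infinite supply model* of [9], each type $t$ has a fixed concentration $\rho(t)\ge0$. At each step, one pair (location, type $t$ that can attach there) is chosen with probability proportional to $\rho(t)$.

In the *finite supply model*, a *tube* consists of $M$ copies of the seed and $C(t)$ free copies of each other type $t$. The *concentration* $X_t(s)$ is the number of copies of $t$ still free at time $s$, divided by $M$. For each assembly and each location at which $t$ can attach to it, this attachment occurs at rate $X_t(s)$ and uses up one copy of $t$. This is ordinary stochastic mass-action kinetics. The infinite supply model is its limit when the counts grow in proportion and $M$ stays fixed.

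The *supply* of a tube is $\max_t C(t)/M$. The *yield* of a shape is the probability that a given seed ends up with that shape. By symmetry, it is also the expected fraction of seeds that do.

We write $\log$ for the base 2 logarithm. Constants hidden by $O(\cdot)$ may depend on the error probability $\delta\in(0,1)$. We use the inequalities of Hoeffding and of Efron and Stein as stated in [21].

## 3 Constructing Every Shape at Constant Scale

In this section we prove our main result.

**Theorem 3.1.** *For every $\delta>0$ there is a TAS $\mathcal T_\delta$ with the following property. For every shape $S$ and every $M\ge2$, there is a tube with $M$ seeds and supply $(Mm)^{O(m)}$ in which, with probability at least $1-\delta$, all but one of the seeds grow into terminal assemblies of shape $S^{30}$.*

### 3.1 Intuitive Idea of the Construction

An assembly of shape $S^{30}$ has room for only a constant number of attachments per point of $S$. We let it trace a tour of the shape, and obtain its next few moves by letting a *bank* of tile types compete for one location. Two banks are used alternately. When a bank is consulted, one of its types is far more abundant than the others, and that type is the instruction.

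The concentrations must therefore be reset between consultations. This is done by one assembly, the *helper*, which can only lower them. Each consultation is much slower than the previous one. This keeps the other assemblies in step, and lets the helper reset one bank while they wait for the other.

Sections 3.2 to 3.4 develop tools that are also used in Section 4.

### 3.2 Touring a Shape

**Lemma 3.2.** *The points of $S^6$ can be ordered as a path whose first move is north and in which any 16 consecutive moves include a move north.*

*Proof.* The set $S^2$ has a Hamiltonian cycle: take the 4-cycle in each $2\times2$ square, and merge cycles along the edges of a spanning tree of $S$. Cut the cycle just before a move north, and refine each point into a $3\times3$ square.

Any two distinct corners of such a square are joined by a Hamiltonian path that contains a move north. For opposite corners, use the serpentine through the columns. For adjacent corners, use a rotation or reflection of $\mathsf{WWNNESEN}$. Traverse the first square by the serpentine from southwest to northeast. Enter each later square at a corner, and leave it at a different corner that faces the next square. At most $7+1+7$ consecutive moves avoid north. □

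Call a point of this path a *reading point* if it is entered by a move north. There are $J\le36m$ of them. The *word* of a reading point lists the subsequent moves, up to and including the next move north, or up to the end of the path. Words have length at most 16. We number all possible words by the *digits* $1,\dots,D$, where $D$ is an absolute constant. The shape $S$ is then described by a sequence of digits $d_1,\dots,d_J$.

### 3.3 Heads, Blocks, and Drawing Cells

A *head* is a zig-zag of tiles that implements a finite-state transducer [7, 15]. It lays rows, called *sweeps*, in alternating directions. Each tile has two *inputs* of strength 1: a state from the previous tile in its row, and a tape symbol from the previous row. It outputs a new state and a new symbol on the opposite sides. A tile that begins a row or extends the tape has a single input of strength 2 instead.

Labels record the direction of growth and the direction of the sweep, so an output matches only inputs meant for it. Every tile attaches by all of its inputs, so no input is ever exposed. Hence only the intended tile can attach. A head can simulate one step of a Turing machine every two sweeps, and can count its sweeps on a spare track.

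A *block* is a square of odd side $n$ laid by a head. We describe it as if it grew north. It is launched by a strength-2 glue at a corner of the previous block. Its first row reads the adjacent side of that block, whose tiles show strength-1 *rim* glues with a special label at the corners. Unused rim glues are inert, since a tile that reads one also needs a state.

After $n-2$ sweeps, the head lays the last two rows either by two more sweeps or by a serpentine through the columns. Since $n$ is odd, these two options end at different top corners. So the head can launch the next block straight ahead or to either side. If the place for that block is occupied, it stops. We place one block on each point of the path of Lemma 3.2. The head carries the unread part of the current word in its state. Blocks at reading points are called *reading blocks*, and they all grow north.

A *bank* is a set of tile types with a common west glue $?$, particular to that bank, and with distinct east glues. All of them have south glue $\circ$ and north glue $\bullet$, and all four glues have strength 1. Other tile types, which we call *ordinary*, never have south glue $\circ$. A north-growing head prepares a *drawing cell* by writing the symbol $\circ$. In the next sweep it can use this cell in two ways.

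- It can arrive from the west and show the glue $?$ of a bank. All types in that bank then compete for the cell, and the next tile reads the east glue of the winner. We call this a *draw*.
- It can arrive from the east and show the east glue of one type. Only that type can attach. We call this a *forced attachment*.

Drawing cells are never adjacent, and never occur in consecutive sweeps. The state of the head is lost in a drawing cell, so the preceding sweep leaves what must be remembered in the symbol beneath the next cell. The horizontal glues of banks are the only ones used in both directions. An ordinary tile that has one of them as an output cannot attach by it, because the symbol that tile expects beneath it is not present there.

### 3.4 Reading an Integer from a Coin

**Lemma 3.3.** *For every $\gamma>0$ and all sufficiently large $q_0$, there is a Turing machine with access to a coin such that:*

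1. *It either runs forever or outputs some $q'\ge q_0$ within $\mathrm{poly}(q')$ steps, for a polynomial independent of $q_0$.*
2. *If $q\ge q_0$ and the tosses are independent with heads probability $\frac12+\frac1{q+1/2}$, then it outputs $q$ with probability at least $1-\gamma$.*

*Proof.* For $i=q_0,q_0+1,\dots$, toss $i^5$ coins, and output $i$ if the fraction of heads is at least $\frac12+\frac1{i+1}$. This threshold is above the heads probability when $i<q$ and below it when $i=q$. In both cases the difference is at least $1/(2(i+2)^2)$. By Hoeffding's inequality, stage $i\le q$ errs with probability at most $\exp(-i^5/(2(i+2)^4))$, which is at most $e^{-i/4}$ for $i\ge11$. Sum over $i\ge q_0$. □

A head runs this machine by drawing from a bank $\{G,H\}$ once in each eastward sweep. The required bias corresponds to the ratio $G:H=(2q+5):(2q-3)$.

### 3.5 The Tile System

We use blocks of side 5, so the scale factor is $6\cdot5=30$. Besides $\{G,H\}$, there is a bank $\{Y,V\}$, and there are two banks $\{X_{b,1},\dots,X_{b,D}\}$ for $b\in\{0,1\}$. Each $X_{b,d}$ has a *partner* $X'_{b,d}$. The partner has the same south and east glues and no others, so it takes no part in draws.

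The seed is the southwest corner of the first block, which makes a draw from $\{Y,V\}$ in the middle of its third row. If the result is $V$, the assembly follows the tour. The $j$th reading block draws from bank $j\bmod2$, in the middle of whichever of its second and third rows runs eastward. The result $X_{b,d}$ gives it the digit $d$, and also tells it which bank comes next.

If the result is $Y$, the first block launches the helper. This is a north-growing head whose tape lengthens at its east end. On its west wall it can open *drains*. To open a drain for a type $t$, it attaches a one-tile side branch with north glue $\circ$, and in the next row it shows the east glue of $t$ to the west. The location above the side branch then accepts $t$ and its partner, if any, and nothing else. The helper does not wait for a drain to be filled. Drains are at least four rows apart, so the glues exposed by the tiles that fill them are inert.

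For an integer parameter $P$, define
$$u_j=P^{J-j+2},\qquad x_{j,d}=\begin{cases}Pu_j&\text{if }d=d_j,\\ u_j&\text{otherwise,}\end{cases}\qquad Q=P^2u_1,\qquad y=P^3u_1 .$$
Note that $x_{j+1,d}\le u_j$ and $x_{j+2,d}<x_{j,d}$. The helper runs the following program.

1. Read an integer $n$ that encodes $P$ and $d_1,\dots,d_J$, using Lemma 3.3 with $\gamma=\delta/2$.
2. Open $Py$ drains for $Y$.
3. For $j=1,\dots,J$, with $b=j\bmod2$:
   - Make $\lceil\log P\rceil$ draws from bank $b$, one after another, and ignore the results.
   - If $j+2\le J$, open $(Q+1)(x_{j,d}-x_{j+2,d})$ drains for $X_{b,d}$, for each $d$.

The tile set depends only on $\delta$.

### 3.6 Choice of Parameters

*Proof of Theorem 3.1.* Let $P=\kappa M^3m^2$ for a large integer constant $\kappa$. The code $n\ge q_0$ can be chosen with $O(m+\log P)$ bits. The tube contains:

- $y$ copies of $Y$ and $y/P$ copies of $V$;
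- for $j=1,2$ and each $d$, $x_{j,d}$ copies of $X_{j\bmod2,d}$ and $Qx_{j,d}$ copies of its partner;
- $(2n+5)Z$ copies of $G$, $(2n-3)Z$ copies of $H$, and $Z$ copies of each ordinary type.

Call the types in the last item *fast*. We describe the intended run, and bound the probability of each possible first deviation from it.

**Fast tiles.** The intended run has $P^{O(m)}$ attachments, and the total rate of attachments that are not fast is always $P^{O(m)}$. Neither bound depends on $Z$. So we can choose $Z=P^{O(m)}$ large enough that, except with probability $1/P$, only fast types attach whenever some fast type can. We can also ensure that the draws from $\{G,H\}$ are within total variation distance $1/P$ of independent tosses. From now on we treat fast attachments as instantaneous.

**Electing the helper.** All $M$ assemblies reach their first drawing cell. The first draw gives $Y$, except with probability $1/P$. That assembly becomes the helper, reads $n$ correctly except with probability $\delta/2$, and opens its drains for $Y$.

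While $i\ge1$ copies of $Y$ remain, at least $(P-1)y$ drains are open. The probability that the next event is not the filling of a drain is at most
$$\frac{M(i+y/P)}{(P-1)\,y\,i}.$$
Since $1+\ln y\le P$, the sum over $i\le y$ is $O(M/P)$. So $Y$ is exhausted before any other assembly draws.

Next, $V$ is $\Omega(P)$ times as abundant as all of bank 1. Except with probability $O(M^2/P)$, the other $M-1$ assemblies all draw $V$ before anyone draws from bank 1.

**Round $j$.** Suppose that those $M-1$ assemblies are at their $j$th reading block and the helper is starting iteration $j$. Suppose also that the counts of the banks $j\bmod2$ and $(j+1)\bmod2$ are within a factor 2 of $x_{j,d}$ and, if $j<J$, of $x_{j+1,d}$. We verify this supposition below.

Until the helper finishes its draws, the type $X_{j\bmod2,d_j}$ can attach somewhere and has at least $Pu_j/2$ copies. Every other type that can attach has at most $2u_j$ copies. There are at most $M+\lceil\log P\rceil$ draws in this period. So, except with probability $O(M^2\log P/P)$, all of them give $X_{j\bmod2,d_j}$.

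A waiting assembly and the helper draw at the same rate. The probability that some assembly is still waiting after the helper's last draw is therefore at most $M2^{-\lceil\log P\rceil}\le M/P$. Otherwise all $M-1$ assemblies have received $d_j$. They have moved on to their next reading block, or have finished if $j=J$.

The helper now opens its drains, if any. At least $Q$ free tiles fit each open drain. While $i$ drains are open, the next event is a draw with probability at most $2MDu_1/(iQ)$. The number of drains has logarithm $O(m\log P)$, so the sum over $i$ is $O(M/P)$. Thus all drains are filled before the next round begins.

**The counts.** Fix $b$ and $d$, and pool the copies of $X_{b,d}$ and $X'_{b,d}$. A drain takes a uniformly random free member of the pool. We may therefore order the pool at random in advance and let each drain take the first free member. A draw removes a free copy of $X_{b,d}$ chosen independently of this order, and there are at most $J(M+\lceil\log P\rceil)\le P$ draws in all.

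Once the pool has been prepared for round $j$, its free members are the last $(Q+1)x_{j,d}$ in the order, with at most $P$ of them missing. The number of copies of $X_{b,d}$ among these last members is hypergeometric, with mean $x_{j,d}\ge P^2$ and variance at most $x_{j,d}$. By Chebyshev's inequality it is within $x_{j,d}/4$ of its mean, except with probability $16/P^2$. This gives the factor 2 supposed above. It also shows that the pool always has at least $Q$ free members.

The total probability of a deviation is $\delta/2+O(JM^2\log P/P)$, which is at most $\delta$ for large $\kappa$. In the intended run every assembly except the helper follows the tour to its end, and is then terminal with shape $S^{30}$. All counts are $P^{O(m)}$. □

## 4 Using Polynomial Supply and Concentrations Close to Uniform

We now do without the helper.

**Theorem 4.1.** *For every $\delta>0$ there is a TAS $\mathcal T_\delta$ with the following property. For every shape $S$ there are a scale factor $c=O(m\log m)$, a tube with supply $O(m^3\log^2m)$ and $2^{O(m^{3/2}\log m)}$ seeds, and a time $s^*$ such that, with probability at least $1-\delta$:*

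1. *a given seed grows into a terminal assembly of shape $S^c$ by time $s^*$; and*
2. *up to time $s^*$, all tile concentrations are within a factor $1+\delta$ of one another.*

### 4.1 Intuitive Idea of the Construction

The shape is stored in the imbalance $\theta=\ln(X_A/X_B)$ between two types $A$ and $B$. We measure it in a small unit $\eta$, and write $z=\theta/\eta$. In each reading block, an assembly samples $A$ and $B$ to estimate $z$, and takes the nearest integer $d$ as its next digit. It then consumes a fixed number of $B$'s if its estimate was at least $d$, and of $A$'s otherwise.

If $z$ is clearly above $d$, nearly all assemblies push it far up. If $z$ is clearly below $d$, nearly all push it far down. In between, sampling noise splits the population, and every intermediate result can occur. So the fine position of $z$ near one digit determines the next digit. We find the right initial value by the intermediate value theorem.

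Three quantities must be balanced. A block of side about $\ell$ holds about $\ell^2$ samples, so $\eta\approx1/\ell$. It can also consume about $\ell^2$ tiles, which shifts $\theta$ by $\eta$ when the supply is about $\ell^3$. That supply lasts for about $\ell$ blocks. Hence $\ell\approx m$.

The assemblies must also stay in step, although the time they spend computing depends on their samples. We therefore give each reading block a second head, which takes longer than the computation and does not depend on the samples.

### 4.2 The Tile System

We use two banks, $\{G,H\}$ and $\{A,B\}$. For $q\ge q_0$, let $h$ be the least power of 2 that is at least $2q+2$, and define
$$\ell=2^q,\qquad \eta=\frac{1000q}{\ell},\qquad w=\frac{\ell^2}{16h},\qquad U=\frac{\ell^2}{16}.$$
Blocks have side $8\ell+1$. The constant $q_0$ is large enough that every $\mathrm{poly}(q)$-step computation below fits in the sweeps allotted to it, for all $q\ge q_0$.

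**The first block.** The first block grows from the seed in L-shaped layers, swept in alternating directions. Layer $r$ consists of the cells with $\max(x,y)=r$, and the first few layers are hard-coded. The top arm of a layer serves as a tape that gains one cell per sweep. The head counts layers and runs the machine of Lemma 3.3. If the machine outputs $q$, the head stops after layer $8\ell+1$, shows rim glues, and launches the next block to the north.

**Later blocks.** In $\mathrm{poly}(q)$ sweeps, a head can recover $\ell$ from the width of its block and mark the columns it needs, because one sweep can unmark every second marked cell. It then knows when to finish the block.

In a reading block, call the side where the head enters *near* and the other side *far*. The first $4\ell$ sweeps have full width and set aside the $2\ell$ far columns. Sweep $4\ell$ runs from far to near. Its last tile in those columns, the *fork*, launches a second head above them, the *worker*. The original head, the *spine*, continues over the other $6\ell+1$ columns and only counts.

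Both heads make $4\ell-2$ sweeps. The spine then sweeps the full width once. In doing so it reads a digit from the worker's last row, waiting for it if necessary. Finally it lays the last two rows and follows the word of that digit. We use the name spine for this head in all later blocks too.

The worker has four phases. Each of the first three lasts $\ell$ sweeps, and hence $2\ell^2$ attachments.

1. *Sampling.* A stretch of $\ell/4$ cells is divided into segments of length $h$, each a drawing cell followed by a binary counter. In one eastward sweep out of every four sweeps, the worker draws from $\{A,B\}$ in each segment, and increments that segment's counter if it sees $A$. This makes $w$ draws.
2. *Deciding.* In $\ell/2$ sweeps the worker shifts the counters, one cell per two sweeps, into a bit-serial adder. This gives the total number $a$ of $A$'s. It computes
$$\hat z=\frac4\eta\left(\frac aw-\frac12\right)$$
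and the digit $d\in\{1,\dots,D\}$ nearest to $\hat z$.
3. *Pushing.* In one westward sweep out of every four sweeps, it makes $\ell/4$ forced attachments in alternate cells. This makes $U$ forced attachments. They are all of type $B$ if $\hat z\ge d$, and all of type $A$ otherwise.
4. *Reporting.* It idles, and shows only $d$ and its end markers on top of its last row.

We will use two properties of this tile system.

- **(P1)** In every producible assembly, at most three pairs (location, type) can attach. There are at most two heads, and only one of them ever draws.
- **(P2)** After the first block, the sequence of types laid by the spine depends only on $q$ and on the digits reported to it.

### 4.3 Choice of Parameters and the Mean-Field Limit

Let $\gamma=\min\{(\delta/8)^2,(10^8D)^{-2}\}$, and use this $\gamma$ in Lemma 3.3. Given $S$, let $q\ge q_0$ be least with $2^q/q\ge\kappa m$, where $\kappa$ is a sufficiently large constant depending on $\gamma$. Define
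$$R=\frac{\ell^2}{32D\eta},\qquad \tau=\frac{2\ell^2}{R}=64D\eta,\qquad s^*=600(J+2)\tau .$$
Here $\tau$ is the mean time for $2\ell^2$ attachments at rate $R$. We have $\ell=O(m\log m)$ and $R=O(m^3\log^2m)$. For large $\kappa$ we also have $6s^*\le\gamma$.

For $z_0\in[0,D+1]$, consider the initial concentrations
$$\rho_A=Re^{z_0\eta},\qquad \rho_G=R\,\frac{2q+5}{2q-3},\qquad \rho_t=R\ \text{ for all other } t.$$
For large $\kappa$ they lie in $[R,(1+\gamma)R]$.

Given functions $x_t(s)$, the assembly *driven by $x$* grows from one seed, with type $t$ attaching at each available location at rate $x_t(s)$. Let $N_t(s)$ be its number of tiles of type $t$ at time $s$. If all $x_t\le2R$, then (P1) bounds its total rate of attachment by $6R$.

**Lemma 4.2.**

1. *There is a unique family of continuous functions $x_t:[0,s^*]\to[(1-\gamma)R,(1+\gamma)R]$ with $x_t(s)=\rho_t-\mathrm E[N_t(s)]$. It depends continuously on $z_0$ in the supremum norm.*
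2. *For some $M=2^{O(\sqrt R)}$, a given assembly in the tube with counts $\lceil M\rho_t\rceil$ can be coupled with the assembly driven by this $x$ so that they agree up to time $s^*$ with probability at least $1-\gamma$.*

*Proof.* Generate an assembly from three unit-rate Poisson processes on $[0,\infty)\times[0,2R]$. A point $(s,u)$ of the $i$th process triggers the $i$th available pair, in a fixed order, if $u$ is at most the current concentration of its type.

Use the same processes for two assemblies with concentrations $x$ and $x'$, which may be random but depend only on the past. Let $\Delta(s)=\mathrm E[\max_t|x_t(s)-x'_t(s)|]$. The probability that the assemblies first disagree during $ds'$ is at most $3\Delta(s')\,ds'$. After that, their tile counts differ by at most the number of Poisson points from that moment on. Hence
$$\mathrm E\Big[\max_t|N_t(s)-N'_t(s)|\Big]\le3\int_0^s\big(1+6R(s-s')\big)\Delta(s')\,ds'.\tag{4.1}$$
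Let $\lambda=20\sqrt R$ and $\|f\|=\sup_{s\le s^*}e^{-\lambda s}|f(s)|$. The right side of (4.1) has norm at most $(3/\lambda+18R/\lambda^2)\|\Delta\|\le\frac12\|\Delta\|$.

The map $x\mapsto\rho-\mathrm E[N]$ preserves the stated range, since $6Rs^*\le\gamma R$. By (4.1) it is a contraction, uniformly in $\rho$. This proves part 1.

For part 2, couple each assembly in the tube with its own assembly driven by $x$, and let $\Delta$ compare $X$ with $x$. The $M$ driven assemblies are independent, and $\mathrm E[N_t(s)^2]\le(7R)^2$. So (4.1) gives
$$\|\Delta\|\le\frac1M+\frac{7|T|R}{\sqrt M}+\frac12\|\Delta\|.$$
The probability of a disagreement is at most $3\int_0^{s^*}\Delta\le48|T|Re^{20\sqrt R}/\sqrt M$. This is at most $\gamma$ for some $M=2^{O(\sqrt R)}$. □

Call the assembly driven by this $x$ the *ideal assembly*, and set $x(s)=x(s^*)$ for $s>s^*$. Since $G$ and $H$ can always attach at the same locations, $x_G/x_H$ is constant. So the coin of Lemma 3.3 has exactly the required bias.

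Let $\theta(s)=\ln(x_A(s)/x_B(s))$. The derivative of $\ln x_t$ is minus the expected number of locations where $t$ can attach. Draws therefore cancel in the derivative of $\theta$, and for $s_1<s_2\le s^*$,
$$\theta(s_2)-\theta(s_1)=\mathrm E\left[\sum_{\text{forced }B}\frac1{x_B(s)}-\sum_{\text{forced }A}\frac1{x_A(s)}\right].\tag{4.2}$$
The sums run over the times $s\in(s_1,s_2]$ of forced attachments.

Suppose $s_2-s_1\le600\tau$. The number of attachments in this interval is dominated by a Poisson variable with mean $3600R\tau$. By the Cauchy–Schwarz inequality, an event of probability at most $3\gamma$ contributes to (4.2) at most
$$\sqrt{3\gamma}\cdot\frac{1+3600R\tau}{(1-\gamma)R}\le\frac{\eta}{100}\tag{4.3}$$
in absolute value. This bound will cover all assemblies that are late or mistaken.

### 4.4 Keeping the Assemblies in Step

**Lemma 4.3.** *There are times $0=f_0<f_1<\dots<f_{J+1}$, depending continuously on $z_0$, with $11\tau\le f_{j+1}-f_j\le600\tau$. There is also an event $\mathcal E$ of probability at least $1-2\gamma$ on which the ideal assembly satisfies the following.*

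1. *The first block selects $q$.*
2. *For each $j\le J$, if the first $j-1$ workers report $d_1,\dots,d_{j-1}$, then the $j$th worker makes its draws during $W_j=[f_j-0.1\tau,\,f_j+1.2\tau]$ and its forced attachments during $(f_j+1.3\tau,\,f_j+3.2\tau)$.*
3. *If all $J$ workers report correctly, then the assembly is terminal by time $s^*$.*

*Proof.* Give each attachment of the first block, of the spine, and of each worker its own independent exponential variable $\xi$ of mean 1, and its own uniform variable. A head waits until the integral of the total rate at its location reaches $\xi$. In a draw, it uses the uniform variable to choose the type.

By (P2), in a correct run the spine lays a fixed sequence $t_1,t_2,\dots$ after the first block. Define *nominal times* by
$$s_0=32\tau,\qquad\int_{s_{i-1}}^{s_i}x_{t_i}(s)\,ds=\xi_i .$$
Let $F_j$ be the nominal time of the $j$th fork, let $F_{J+1}$ be that of the last tile, and let $f_j=\mathrm E[F_j]$.

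Between two consecutive ones of these, the spine lays at least $23\ell^2$ and at most $17(8\ell+1)^2$ tiles. Also $f_1$ is close to $48\tau$. This gives the bounds on $f_{j+1}-f_j$. Continuity follows from Lemma 4.2 and dominated convergence.

We have
$$\frac{\partial s_i}{\partial\xi_i}=\frac1{x_{t_i}(s_i)},\qquad\frac{\partial s_i}{\partial s_{i-1}}=\frac{x_{t_i}(s_{i-1})}{x_{t_i}(s_i)}.$$
Each $x_t$ is nonincreasing, and together they decrease by at most $\gamma R$. So any product of consecutive ratios of the second kind is at most
$$\prod_t\frac{x_t(0)}{x_t(s^*)}\le e^{\gamma/(1-\gamma)}\le2.$$
Thus $F_j$ is 2-Lipschitz in $s_0$ and $(3/R)$-Lipschitz in each $\xi_i$. The Efron–Stein inequality gives $\mathrm{Var}(F_j)=O(m\ell^2/R^2)=O(m\tau^2/\ell^2)$.

Let $\mathcal E$ be the event that all of the following hold.

- The first block selects $q$, and ends within $\tau/40$ of time $32\tau$.
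- $|F_j-f_j|\le\tau/20$ for all $j$.
- In each reading block, the sum of the $\xi$'s is within 1% of the number of terms, for each phase of the worker and for the $4\ell-2$ narrow sweeps of the spine.

The first block selects $q$ with probability at least $1-\gamma$. It then has $(8\ell+1)^2$ tiles, and all but $O(\ell)$ of them attach at a rate between $(1-\gamma)R$ and $(1+\gamma)R$. By Chebyshev's inequality and a union bound, the timing conditions fail with total probability $O(m^2/\ell^2)\le\gamma$.

On $\mathcal E$, each phase of a worker takes at most $1.02\tau$. Sampling takes at least $0.49\tau$, since a draw has rate at most $2(1+\gamma)R$. Deciding takes at least $0.98\tau$. The worker finishes within $4.1\tau$ of the fork, whereas the spine needs more than $11\tau$ to reach it. So the spine never waits.

As long as the reported digits are correct, the actual times of the spine are therefore its nominal times, computed from the actual end of the first block instead of $s_0$. Hence the $j$th fork occurs within $2\cdot\tau/40+\tau/20=\tau/10$ of $f_j$. The last tile attaches by time $f_{J+1}+\tau/10\le s^*$. The claims follow. □

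### 4.5 Steering the Concentrations

Let $z_j=\theta(f_j)/\eta$. This is a continuous function of $z_0$. Let $\hat z_j$ be the estimate made by the $j$th worker. Define $\mathcal G_0=\mathcal E$, and let $\mathcal G_j$ be the event that $\mathcal G_{j-1}$ holds and $|\hat z_j-z_j|\le1/10$.

**Lemma 4.4.** *Let $j\le J$, and suppose that $|z_i-d_i|\le1/4$ for $1\le i\le j$. Then $\Pr[\mathcal G_j]\ge1-3\gamma$, and on $\mathcal G_j$ the first $j$ workers report correctly. Moreover, if $1\le j<J$, then*
$$z_j=d_j+\tfrac14\ \Longrightarrow\ z_{j+1}>D+1,\qquad z_j=d_j-\tfrac14\ \Longrightarrow\ z_{j+1}<0 .$$

*Proof.* On $\mathcal G_j$ we have $|\hat z_i-d_i|<1/2$ for $i\le j$, so the reports are correct. We show by induction that $\Pr[\mathcal G_j]\ge1-2\gamma-2je^{-3q}$. This is at least $1-3\gamma$ for large $\kappa$.

On $\mathcal G_{j-1}$, Lemma 4.3 shows that no forced attachment occurs during $W_j$. By (4.2) and (4.3), $\theta/\eta$ stays within $1/100$ of $z_j$ throughout $W_j$.

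When $\theta=\eta z$, a draw gives $A$ with probability $p(z)=1/(1+e^{-\eta z})$. For $0\le z\le D+1$ and large $\kappa$, the quantity $(4/\eta)(p(z)-\frac12)$ is within $1/100$ of $z$. On $\mathcal G_{j-1}$, the count $a$ lies between two binomial variables with $w$ trials and success probabilities $p(z_j\pm\frac1{100})$. Both are defined from the uniform variables of the $j$th worker.

Since $h\le6q$, we have $w\eta^2\ge10^4q$. By Hoeffding's inequality, each of the two relevant deviations by $w\eta/80$ has probability at most $\exp(-w\eta^2/3200)\le e^{-3q}$. If neither occurs, then
$$|\hat z_j-z_j|\le\tfrac1{100}+\tfrac1{100}+\tfrac1{20}<\tfrac1{10}.$$
This completes the induction.

Now suppose $z_j=d_j+1/4$. On $\mathcal G_j$ we have $\hat z_j>d_j$. So the forced attachments during $(f_j,f_{j+1}]$ are exactly $U$ attachments of $B$. Since $U/(R\eta)=2D$, equations (4.2) and (4.3) give
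$$z_{j+1}-z_j\ge\frac{1-3\gamma}{1+\gamma}\cdot2D-\frac1{100}>D .$$
The case $z_j=d_j-1/4$ is symmetric. □

*Proof of Theorem 4.1.* On $\mathcal E$ there is no forced attachment before $f_1$, so $|z_1-z_0|\le1/100$. Hence $z_1$ is below $d_1-1/4$ at one end of $I_0=[0,D+1]$ and above $d_1+1/4$ at the other.

By continuity, there is a closed interval $I_1\subseteq I_0$ on which $|z_1-d_1|\le1/4$ and at whose ends $z_1$ takes the two values $d_1\pm1/4$. By Lemma 4.4, $z_2$ is below $d_2-1/4$ at one end of $I_1$ and above $d_2+1/4$ at the other. Continuing in this way gives nonempty intervals $I_0\supseteq I_1\supseteq\dots\supseteq I_J$.

Choose $z_0\in I_J$. With probability at least $1-3\gamma$, the ideal assembly is terminal by time $s^*$ and has shape $S^c$, where $c=6(8\ell+1)$. In the tube of Lemma 4.2, a given seed does the same with probability at least $1-4\gamma$.

The expected number of tiles consumed in this tube by time $s^*$ is at most $6Rs^*M\le\gamma RM$. By Markov's inequality, all concentrations stay in $[(1-\sqrt\gamma)R,(1+2\gamma)R]$ except with probability $\sqrt\gamma$. Our choice of $\gamma$ gives both claims. Finally, $M=2^{O(\sqrt R)}=2^{O(m^{3/2}\log m)}$. □

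## 5 Tradeoff between Scale Factor and Supply

The results of this section hold for every TAS with a single seed tile, at any temperature.

### 5.1 Finite Supply

Concentrations can only decrease, and this limits what they can tell an assembly. For polynomial supply, an assembly of $N$ tiles learns at most about $N^{1/3}$ bits.

**Theorem 5.1.** *Let $\mathcal T$ have $k$ tile types, let $R\ge1$, and let $\mathcal A_1,\dots,\mathcal A_K$ be disjoint sets of assemblies with at most $N$ tiles. Suppose that for each $j$ there is a tube with supply at most $R$ in which a given seed ends in $\mathcal A_j$ with probability at least $1/2$. Then, with $L=k\ln(16kR)\ln(N+1)$,*
$$\ln K\le\tfrac54N^{1/3}L^{2/3}+2k\ln(N+1)+4 .$$

*Proof.* Fix one of the tubes and follow one seed. Call a type *scarce* while $X_t<1/(16k)$. Fewer than $M/16$ tiles are taken while scarce. By symmetry, our seed takes one of them with probability at most $1/16$.

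Let $\varepsilon>0$. Define $\hat X_t=0$ if $t$ is scarce. Otherwise let $\hat X_t$ be $X_t$ rounded down to a *level* $e^{i\varepsilon}/(16k)$, with $i\in\mathbb N$.

The *advice* of a run in which our seed makes $n<N$ attachments consists of $n$ and the values of all $\hat X_t$ just before each of them. Since $\hat X_t$ never increases, it is determined by the number of attachments made at or above each level. So the advice lies in a set $\Omega$, the same for all the tubes, with
$$\ln|\Omega|\le L/\varepsilon+(k+1)\ln(N+1).$$
For $\omega\in\Omega$, consider a single assembly that makes $n$ attachments using the weights listed in $\omega$ as concentrations. Let $\mu_\omega(u)$ be the probability that it makes the sequence of attachments $u$. Put $\mu=\sum_\omega\mu_\omega$, so that $\sum_u\mu(u)\le|\Omega|$.

Return to the tube. Let $p_i$ be the probability of the $i$th attachment made by our seed, conditioned on the whole past of the tube and on our seed being the next to grow. Let $\hat p_i$ be the corresponding probability computed from $\hat X$. Put $r_i=p_i/\hat p_i$, or $r_i=0$ if the attached type is scarce. Under the same conditioning,
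$$\mathrm E[r_i]\le\frac{\big(\sum X_t^2/\hat X_t\big)\big(\sum\hat X_t\big)}{\big(\sum X_t\big)^2}\le\cosh^2(\varepsilon/2)\le e^{\varepsilon^2/4}.$$
The sums run over the available pairs (location, $t$) with $t$ not scarce. The middle step is Kantorovich's inequality, $\mathrm E[Y]\,\mathrm E[1/Y]\le\cosh^2(\varepsilon/2)$ for $Y\in[1,e^\varepsilon]$. We apply it to $Y=X_t/\hat X_t$, with weights proportional to $X_t$.

Hence the product of the $r_i$, over at most the first $N$ attachments, has expectation at most $e^{N\varepsilon^2/4}$. By Markov's inequality it exceeds $B=16e^{N\varepsilon^2/4}$ with probability at most $1/16$. Call a run *good* if our seed ends in $\mathcal A_j$, takes no scarce tile, and has product at most $B$. Good runs have probability at least $3/8$. In a good run whose sequence of attachments is $u$, we have $\prod_ip_i\le B\mu(u)$.

The probability of a run is $\prod_ip_i$ times the product of its remaining transition probabilities. These govern which assembly grows next and what the other assemblies attach. For fixed $u$, the remaining products sum to at most 1. Indeed, they are probabilities of distinct runs of the process in which our seed, whenever selected, must make the next attachment of $u$.

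Therefore $3/8\le B\sum_u\mu(u)$, where the sum is over the sequences $u$ that end in $\mathcal A_j$. Summing over $j$ gives $3K/8\le B|\Omega|$. Take $\varepsilon=(L/N)^{1/3}$. □

A *staircase* is the set of points on a path of north and east moves. There are $2^{m-1}$ staircases with $m$ points. A staircase $S$ contains no $2\times2$ square, so $c$ is the side of the largest square in $S^c$. Thus $S^c$ determines $S$.

**Corollary 5.2.** *Fix a TAS. Suppose that every $m$-point shape has a scaling, by a factor at most $c$, with yield at least $1/2$ in some tube with supply at most $R$, where $R\ge2$. Then $c\log R=\Omega(m/\log m)$.*

*Proof.* We may assume $c\le m$. Apply Theorem 5.1 to the staircases, with $K=2^{m-1}$ and $N=c^2m$. This gives $m^3=O(c^2m\log^2R\log^2m)$. □

Theorem 3.1, with constant $M$, achieves $c\log R=O(m\log m)$. Theorem 4.1 achieves $c\log R=O(m\log^2m)$. In particular, the best scale factor with polynomial supply is $m^{1+o(1)}$.

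### 5.2 Infinite Supply

**Theorem 5.3.** *Fix a TAS with $k$ tile types, and fix $p>0$. Let $\mathcal A_1,\dots,\mathcal A_K$ be disjoint sets of terminal assemblies with at most $N$ tiles. Suppose that each has probability at least $p$ under some concentration assignment in the infinite supply model. Then $K=O((N\log N)^{k-1})$.*

*Proof.* Let $g$ be the least integer such that $\Gamma=e^{g/(Nk)}\ge8N^2k/p$. Then $g=O(N\log N)$.

Given $\rho$, sort the types by decreasing concentration and consider the ratios between consecutive types. A ratio with denominator 0 counts as infinite. Call a ratio of at least $\Gamma$ a *gap*. Define $\rho'$ by replacing every gap with $\Gamma$ and rounding every other ratio down to a power of $e^{1/(Nk)}$. Up to a common factor, there are at most $k!\,(g+1)^{k-1}$ possibilities for $\rho'$.

Call an attachment *unlikely* if its type lies below a gap and some type that could attach lies above that gap. At most $4Nk$ pairs are available at each of the first $N$ steps. So an unlikely attachment occurs in these steps with probability at most $4N^2k/\Gamma\le p/2$.

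Consider any other attachment, of a type $t$, with probabilities $\pi$ under $\rho$ and $\pi'$ under $\rho'$. For each available type $t'$, there are two cases. If no gap separates it from $t$, then $\rho'(t')/\rho'(t)\le e^{1/N}\rho(t')/\rho(t)$. Otherwise $t'$ lies below a gap, and $\rho'(t')/\rho'(t)\le1/\Gamma$. Summing over the available pairs gives
$$\frac1{\pi'}\le\frac{e^{1/N}}{\pi}+\frac{4Nk}{\Gamma}\le\frac{e^{2/N}}{\pi}.$$
So a set $\mathcal A_j$ with probability at least $p$ under $\rho$ has probability at least $p/(2e^2)$ under $\rho'$. Each $\rho'$ can serve at most $2e^2/p$ of the disjoint sets. □

Applied to staircases, this shows that scale $2^{\Omega(m)}$ is necessary in the infinite supply model.

It also answers Question 7.1 of [9], which asks for one TAS that represents every large integer $n$ by an assembly of size $n^{o(1)}$. Let $\delta<1/2$. Suppose that, for all large $n$, the assembly represents $n$ with probability at least $1-\delta$ and has size at most $n^{1/k}$ with probability at least $1-\delta$. Applying Theorem 5.3 with $p=1-2\delta$ to the integers up to $K$ gives $K=O(K^{1-1/k}\log^{k-1}K)$, which is false. So no such TAS exists.

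With a finite supply the answer changes. Read the bits of $n$ as a staircase. Theorem 3.1 then represents $n$ with $O(\log n)$ tiles, which is optimal. Theorem 4.1 does so with $O(\log^3n\,(\log\log n)^2)$ tiles and polylogarithmic supply. By Theorem 5.1, the exponent 3 is optimal for such a supply.

## 6 Unrealistic Aspects of the Finite Supply Model

### 6.1 Some Count Must Be Exponential

Theorem 3.1 uses exponentially many tiles per seed, and Theorem 4.1 uses exponentially many seeds. Both need the counts to be set very precisely. Some exponential count is unavoidable. With $k$ types there are at most $(Z+1)^k$ tubes whose counts are all at most $Z$, and each gives yield above $1/2$ to at most one shape. So $Z\ge2^{\Omega(m/k)}$. Our results reduce the size of the product, but the description of the shape must still be present in the counts.

### 6.2 Tiles Detach and Make Errors

Theorem 4.1 holds with a finite supply and with nearly equal concentrations throughout. These are the two conditions raised in [9, Section 6]. However, our attachments are still irreversible and free of errors, and we have not analyzed either construction in the kinetic Tile Assembly Model [20]. To this extent our answer to Question 7.2 of [9] is partial.

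## 7 Conclusion

### 7.1 Potential Improvements

We have not tried to optimize the scale factor 30 or the number of tile types. The number of seeds in Theorem 4.1 comes from a general coupling bound, and is probably larger than necessary. The proof of that theorem shows that a suitable $z_0$ exists, but does not give an efficient way to compute it.

### 7.2 Open Questions

Our constructions meet the bound of Corollary 5.2 at its two ends, up to logarithmic factors.

**Question 7.1.** *Is $c\log R=m^{1+o(1)}$ achievable for all intermediate scale factors? Can the logarithmic gaps be closed?*

The proof of Theorem 5.1 uses the fact that an assembly interacts with only $k$ species, each of which can only become rarer. Both properties fail if assemblies can attach to one another.

**Question 7.2.** *In the hierarchical model with mass-action kinetics [6], can a fixed tile set build every shape at polylogarithmic scale with polynomial supply?*

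## References

[1] L. Adleman, Q. Cheng, A. Goel, and M.-D. Huang. Running time and program size for self-assembled squares. STOC 2001.

[2] D. Bajaj, B. Fu, and R. Schweller. How many tiles does it take to build a line in expectation and with confidence? arXiv:2612.01022.

[3] F. Becker, I. Rapaport, and É. Rémila. Self-assemblying classes of shapes with a minimum number of tiles, and in optimal time. FSTTCS 2006.

[4] L. Birgé. Estimating a density under order restrictions: nonasymptotic minimax risk. *Annals of Statistics* 15, 1987.

[5] C. Chalk, B. Fu, E. Martinez, R. Schweller, and T. Wylie. Concentration independent random number generation in tile self-assembly. arXiv:1506.00680.

[6] H.-L. Chen and D. Doty. Parallelism and time in hierarchical self-assembly. SODA 2012; arXiv:1104.5226.

[7] M. Cook, Y. Fu, and R. Schweller. Temperature 1 self-assembly: deterministic assembly in 3D and probabilistic assembly in 2D. SODA 2011.

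[8] E. Demaine, M. Demaine, S. Fekete, M. Ishaque, E. Rafalin, R. Schweller, and D. Souvaine. Staged self-assembly: nanomanufacture of arbitrary shapes with $O(1)$ glues. *Natural Computing* 7, 2008.

[9] D. Doty. Randomized self-assembly for exact shapes. *SIAM Journal on Computing* 39, 2010; arXiv:0901.1849.

[10] C. G. Evans, J. O'Brien, E. Winfree, and A. Murugan. Pattern recognition in the nucleation kinetics of non-equilibrium self-assembly. *Nature* 625, 2024.

[11] S. Hayes, C. Grebogi, and E. Ott. Communicating with chaos. *Physical Review Letters* 70, 1993.

[12] M.-Y. Kao and R. Schweller. Randomized self-assembly for approximate shapes. ICALP 2008.

[13] W. Kotłowski, W. Koolen, and A. Malek. Online isotonic regression. COLT 2016.

[14] J. Rissanen. Universal coding, information, prediction, and estimation. *IEEE Transactions on Information Theory* 30, 1984.

[15] P. Rothemund and E. Winfree. The program-size complexity of self-assembled squares. STOC 2000.

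[16] H. Siegelmann and E. Sontag. On the computational power of neural nets. *Journal of Computer and System Sciences* 50, 1995.

[17] D. Soloveichik and E. Winfree. Complexity of self-assembled shapes. *SIAM Journal on Computing* 36, 2007.

[18] S. Summers. Reducing tile complexity for the self-assembly of scaled shapes through temperature programming. *Algorithmica* 63, 2012.

[19] A.-S. Sznitman. Topics in propagation of chaos. *École d'Été de Probabilités de Saint-Flour XIX*, Springer, 1991.

[20] E. Winfree. *Algorithmic Self-Assembly of DNA*. PhD thesis, Caltech, 1998.

[21] S. Boucheron, G. Lugosi, and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013. Theorems 2.8 and 3.1.
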